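\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\Prob}{\mathbb P}
\newcommand{\lex}{\mathrm{lex}}
\DeclareMathOperator{\diag}{diag}

\title[Parry condition and simplices of Cantor real bases]{Parry condition and the simplex of Cantor real bases with given expansions of 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

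\begin{document}

\begin{abstract}
A periodic list of words satisfying the Parry condition is known to be the list of expansions of $1$ in exactly one alternate base. We remove the periodicity assumption. Every one-way list satisfying the Parry condition is realized by a Cantor real base, and the bases realizing it form a Choquet simplex. We show that all metrizable Choquet simplices occur, and we determine exactly which of them are compatible with a given lower bound on the growth of the base. In particular, we find a sharp threshold in every dimension. For two-way lists, the Parry condition no longer guarantees existence. We give necessary and sufficient conditions on the digits for existence and for uniqueness, and we describe all possible sets of solutions.
\end{abstract}

\maketitle

\section{Introduction}

In the numeration system of R\'enyi~\cite{Renyi}, a real base $\beta>1$ carries the same information as one infinite word, its quasi-greedy expansion of $1$. The words that arise were identified by Parry~\cite{Parry} through a lexicographic comparison of the word with its own suffixes, and each of them comes from a single base.

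A Cantor real base~\cite{CD,CC} is a sequence $B=(\beta_n)_{n\in\N}$ of real numbers greater than $1$ with infinite product. Two-way bases, indexed by $\Z$, were introduced in~\cite{CCMP}. Such a base has one expansion of $1$ for each starting position $n$, say
\[
    1=\sum_{j\ge1}\frac{a_{n,j}}{\beta_n\cdots\beta_{n+j-1}},
\]
and the list of words $\mathbf a_n=a_{n,1}a_{n,2}\cdots$ again obeys a Parry condition. This raises two questions. Which lists are obtained in this way? How many bases produce a given list?

Both are settled for periodic bases, also called alternate bases. Charlier, Kreczman, Mas\'akov\'a and Pelantov\'a~\cite[Theorem 19]{CKMP} proved that a list of period $p$ satisfying the Parry condition comes from a base of period $p$. They obtained uniqueness when all the words begin with a digit at least $2$ and, using~\cite{CCMP}, when all the words are ultimately periodic. \v S\v tov\'{\i}\v cek and Pelantov\'a~\cite{SP} then proved uniqueness among bases of period $p$ with no further assumption. Both articles leave the non-periodic case open in their closing comments.

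This article deals with arbitrary lists. The natural coordinates are the numbers $u_n=1/(\beta_0\cdots\beta_{n-1})$, in which the problem is linear. Our main result is Theorem~\ref{thm:main}. Its first part says that every one-way list satisfying the Parry condition comes from a base, and that in these coordinates the bases in question form a Choquet simplex. It also gives a necessary and sufficient condition on the digits for this simplex to be a point. Its second part classifies the simplices that occur. Given a non-decreasing function $\psi\ge0$, a metrizable Choquet simplex arises from some base with $\log(\beta_0\cdots\beta_{n-1})\ge\psi(n)$ for all large $n$ if and only if
\[
    \sum_{n\ge2}\left(\frac{\psi(n)}{n\log n}\right)^{1+1/k}<+\infty
\]
for every integer $k\ge2$ not exceeding its number of extreme points. For $\psi=0$, we get all metrizable Choquet simplices. For $\psi(n)=n^\alpha$ with $\alpha>0$, we get those with at most $\max(1,\lfloor1/\alpha\rfloor-1)$ vertices. Non-uniqueness already appears for very simple bases: the simplex of $\beta_n=\frac{n+2}{n+1}$ has infinite dimension.

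We proceed as follows. After reducing the problem to a triangular linear system (Section~\ref{sec:linear}), we prove existence and describe the solutions (Section~\ref{sec:existence}). This description adapts standard arguments from Martin boundary theory~\cite{Doob,Woess}. We then bound the number of extreme points by counting the crossings of suitable martingales (Section~\ref{sec:bound}), and we construct lists showing that the bound is exact (Section~\ref{sec:construction}). Realization theorems for Choquet simplices are well known for invariant measures, see Downarowicz~\cite{Downarowicz}. The one closest to ours is due to Cortez and Rivera-Letelier~\cite{CRL}, who work with the odometers of integer scales of the form $S_k=S_{k-1}+S_{Q(k)}$. Like them, we start from the theorem of Lazar and Lindenstrauss and perturb an inverse limit.

Finally, we turn to two-way bases, which are the setting of~\cite{CKMP} (Section~\ref{sec:twoway}). Here existence may fail. Theorem~\ref{thm:twoway} characterizes the lists that come from a base, those that come from only one, and the possible sets of bases. The existence and uniqueness theorems for alternate bases follow as a special case.

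\section{Preliminaries}
\label{sec:prelim}

We write $\N=\{0,1,2,\ldots\}$ and we let $I$ be $\N$ or $\Z$. Intervals of indices consist of integers. The \emph{scale} of a sequence $B=(\beta_n)_{n\in I}$ of real numbers greater than $1$ is the sequence $u=(u_n)_{n\in I}$ given by
\[
    u_0=1\quad\text{and}\quad u_n=\beta_nu_{n+1}\ \text{ for all }n\in I.
\]
It determines $B$. For $I=\N$, we call $B$ a \emph{one-way Cantor real base} if $u_n\to0$ as $n\to+\infty$. For $I=\Z$, we call $B$ a \emph{two-way Cantor real base} if $u_n\to0$ and $u_{-n}\to+\infty$. Our indices increase in the direction of reading, as in~\cite{CC,SP}. Thus our $\beta_n$ and $\mathbf a_n$ correspond to $\beta_{-n-1}$ and $\mathbf a_{-n}$ in~\cite{CKMP}.

A word $b_1b_2\cdots$ over $\N$ \emph{represents $1$ at position $n$} if $\sum_{j\ge1}b_ju_{n+j}=u_n$. The \emph{greedy expansion} $\mathbf t_n$ is the lexicographic maximum of these words, and the \emph{quasi-greedy expansion} $\mathbf d_n$ is the maximum of those not ending in $0^\omega$. We say that $B$ \emph{realizes} a list of words $\A=(\mathbf a_n)_{n\in I}$ if $\mathbf a_n=\mathbf t_n$ whenever $\mathbf a_n$ ends in $0^\omega$, and $\mathbf a_n=\mathbf d_n$ otherwise.

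\begin{definition}
A list $\A=(\mathbf a_n)_{n\in I}$ of words $\mathbf a_n=a_{n,1}a_{n,2}\cdots$ over $\N$ is a \emph{Parry list} if for all $n\in I$ we have $\mathbf a_n>_{\lex}10^\omega$ and
\[
    a_{n,j+1}a_{n,j+2}\cdots\le_{\lex}\mathbf a_{n+j}\quad\text{for all }j\ge1,
\]
the latter inequalities being strict if $\mathbf a_n$ ends in $0^\omega$.
\end{definition}

These are the hypotheses of~\cite[Theorem 19]{CKMP} without periodicity. The digits need not be bounded. Every list realized by a base is a Parry list by~\cite[Corollary 3]{CKMP}. This covers one-way bases too, as they can be extended by $\beta_n=2$ for $n<0$.

We next recall some convexity theory from~\cite[Section 10]{Phelps}. Let $K$ be a non-empty compact convex subset of a locally convex space, contained in a closed hyperplane that avoids the origin, and let $C$ be the cone it generates. Order $C$ by declaring $v\le u$ when $u-v\in C$. Then $K$ is a \emph{Choquet simplex} if any two elements of $C$ have a greatest lower bound in $C$. A Choquet simplex with $k<+\infty$ extreme points is an ordinary simplex of dimension $k-1$. We write $\cong$ for affine homeomorphism.

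A rectangular matrix is \emph{stochastic} if its columns are probability vectors. We use the $\ell^1$ norm on vectors and the associated operator norm, for which stochastic matrices have norm $1$. Given stochastic matrices $P_\ell$ of size $k_\ell\times k_{\ell+1}$, for $\ell\in\N$, we let $\varprojlim P_\ell$ be the set of sequences $(y_\ell)_{\ell\in\N}$ of probability vectors such that $y_\ell=P_\ell y_{\ell+1}$ for all $\ell$. Sets of sequences always carry the product topology.

\begin{theorem}[Lazar and Lindenstrauss~\cite{LL}]
\label{thm:LL}
For every metrizable Choquet simplex $\Delta$, there are stochastic matrices $Q_\ell$ such that $\Delta\cong\varprojlim Q_\ell$.
\end{theorem}

The following perturbation argument is standard; compare~\cite{CRL}.

\begin{lemma}
\label{lem:perturb}
Let $P_\ell$ and $Q_\ell$ be stochastic matrices of size $k_\ell\times k_{\ell+1}$ with $\sum_\ell\|P_\ell-Q_\ell\|<+\infty$. Then $\varprojlim P_\ell\cong\varprojlim Q_\ell$.
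\end{lemma}

\begin{proof}
Put $\delta_\ell=\sum_{s\ge\ell}\|P_s-Q_s\|$ and let $y\in\varprojlim Q_\ell$. The terms of ranks $s$ and $s+1$ of the sequence $(P_\ell\cdots P_{s-1}y_s)_{s\ge\ell}$ are at distance at most $\|P_s-Q_s\|$. So this sequence converges, uniformly in $y$, to a vector $y'_\ell$ with $\|y'_\ell-y_\ell\|\le\delta_\ell$. The map $y\mapsto y'$ is affine and continuous, with values in $\varprojlim P_\ell$. Exchanging $P$ and $Q$ gives a map $y'\mapsto y''$ in the other direction. For all $s\ge\ell$ we have $\|y''_\ell-y_\ell\|\le\|y''_s-y_s\|\le2\delta_s$, so $y''=y$. By symmetry, the two maps are inverse to each other.
\end{proof}

\section{The Parry condition makes the problem linear}
\label{sec:linear}

Let $\A$ be a Parry list. For a non-negative real sequence $w$, put
\[
    (Tw)_n=\sum_{j\ge1}a_{n,j}w_{n+j}.
\]
We call $w$ a \emph{solution} if $Tw=w$ and a \emph{supersolution} if $Tw\le w$. The next lemma is Parry's classical argument, which we need for supersolutions; see also~\cite[Lemma 25]{CC}.

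\begin{lemma}
\label{lem:tail}
Let $n\in I$ and let $(w_m)_{m>n}$ be a non-negative sequence with $(Tw)_m\le w_m$ for all $m>n$. Then
\[
    \sum_{i>j}a_{n,i}w_{n+i}\le w_{n+j}\quad\text{for all }j\ge1.
\]
The inequality is strict if $w$ is positive and $\mathbf a_n$ ends in $0^\omega$.
\end{lemma}

\begin{proof}
Fix $M\ge1$, let $b_1b_2\cdots=a_{n,1}\cdots a_{n,M}0^\omega$ and put $\tau_j=\sum_{i>j}b_iw_{n+i}$. Whether or not $\mathbf a_n$ ends in $0^\omega$, we have $b_{j+1}b_{j+2}\cdots<_{\lex}\mathbf a_{n+j}$ for all $j\ge1$. If these two words first differ at their $\ell$-th letter, then
\[
    \tau_j\le\sum_{i=1}^{\ell}a_{n+j,i}w_{n+j+i}-w_{n+j+\ell}+\tau_{j+\ell}
    \le w_{n+j}-w_{n+j+\ell}+\tau_{j+\ell}.
\]
Hence $w_{n+j}-\tau_j\ge w_{n+j+\ell}-\tau_{j+\ell}$. Iterating until the index exceeds $M$, we get $w_{n+j}-\tau_j\ge w_{n+j'}\ge0$ for some $j'>M$. The first claim follows by letting $M$ tend to infinity, and the second by taking $M$ beyond the last non-zero digit of $\mathbf a_n$.
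\end{proof}

We deduce a reformulation of~\cite[Proposition 5]{CKMP}.

\begin{proposition}
\label{pro:linear}
A Cantor real base realizes the Parry list $\A$ if and only if its scale is a solution.
\end{proposition}

\begin{proof}
The condition is clearly necessary. Suppose that the scale $u$ is a solution, so that each $\mathbf a_n$ represents $1$ at position $n$. Let $\mathbf b>_{\lex}\mathbf a_n$, with first difference at the $j$-th letter. By Lemma~\ref{lem:tail},
\[
    \sum_{i\le j}b_iu_{n+i}\ge\sum_{i\le j}a_{n,i}u_{n+i}+u_{n+j}\ge u_n,
\]
and the last inequality is strict if $\mathbf a_n$ ends in $0^\omega$. So $\mathbf b$ can represent $1$ at position $n$ only if $\mathbf b$ ends in $0^\omega$ and $\mathbf a_n$ does not. This is the required maximality.
\end{proof}

\section{Existence of a one-way base with prescribed expansions of 1}
\label{sec:existence}

From here until Section~\ref{sec:twoway}, lists are indexed by $\N$. For a Parry list $\A$, we let $K=K(\A)$ be the set of solutions $u$ with $u_0=1$.

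We define integers $N(n,m)$ by $N(m,m)=1$, by $N(n,m)=0$ for $n>m$, and by
\begin{equation}
\label{eq:N}
    N(n,m)=\sum_{j=1}^{m-n}a_{n,j}N(n+j,m)\quad\text{for }n<m.
\end{equation}
As $a_{n,1}\ge1$, we have $N(n,m)\ge1$ for $n\le m$. The sequence
\[
    \kappa^{(m)}=\left(\frac{N(n,m)}{N(0,m)}\right)_{n\in\N}
\]
is a supersolution, and $(T\kappa^{(m)})_n=\kappa^{(m)}_n$ for all $n\ne m$. Let $\Sigma$ be the set of supersolutions $w$ with $w_0=1$, and put $\theta_n=\sup_{w\in\Sigma}w_n$.

\begin{proposition}
\label{pro:existence}
We have $\theta_n\to0$. The set $K$ is non-empty, compact and convex, and it contains all accumulation points of $(\kappa^{(m)})_{m\in\N}$. It is the set of scales of the one-way Cantor real bases realizing $\A$.
\end{proposition}

\begin{proof}
Since $\mathbf a_n>_{\lex}10^\omega$, there is an index $n^*>n$ such that every supersolution satisfies
\begin{equation}
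\label{eq:decay}
    w_n\ge w_{n+1}+w_{n^*}.
\end{equation}
So supersolutions are non-increasing and satisfy $w_{n^*}\le w_n/2$. Therefore $\theta_n$ decreases to $0$.

The set $\Sigma$ is closed in $[0,1]^\N$ by Fatou's lemma, hence compact. By Lemma~\ref{lem:tail}, the remainder of order $j$ of the series $(Tw)_n$ is at most $\theta_{n+j}$ on $\Sigma$. Thus $w\mapsto(Tw)_n$ is continuous on $\Sigma$. It follows that the convex set $K$ is compact and contains the accumulation points of $(\kappa^{(m)})$. In particular, it is not empty.

Let $u\in K$. If $u_m=0$ for some $m$, then $u_n=0$ for all $n\ge m$, and the equation $u=Tu$ gives successively $u_{m-1}=\cdots=u_0=0$, a contradiction. So $u$ is positive. It is strictly decreasing by~\eqref{eq:decay} and it tends to $0$, so it is the scale of a one-way Cantor real base. Proposition~\ref{pro:linear} concludes the proof.
\end{proof}

To compare the elements of $K$ with the sequences $\kappa^{(m)}$, we use a last-exit decomposition. For $u\in K$ and $0\le m\le M$, put
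\[
    R_{m,M}(u)=\sum_{j>M-m}a_{m,j}u_{m+j}
    \quad\text{and}\quad
    c_{m,M}(u)=N(0,m)R_{m,M}(u).
\]
By Lemma~\ref{lem:tail}, we have
\begin{equation}
\label{eq:R}
    0\le R_{m,M}(u)\le u_M=R_{M,M}(u).
\end{equation}

\begin{lemma}
\label{lem:exit}
For $u\in K$ and $0\le n\le M$, we have
\[
    u_n=\sum_{m=0}^Mc_{m,M}(u)\,\kappa^{(m)}_n.
\]
The coefficients $c_{m,M}(u)$ sum to $1$ and satisfy $0\le c_{m,M}(u)\le N(0,m)\theta_M$. Moreover, $u_M\le(M+1)v_M$ for all $u,v\in K$.
\end{lemma}

\begin{proof}
The right-hand side equals $\sum_{m\le M}N(n,m)R_{m,M}(u)$. Hence both sides solve the triangular system
\[
    x_n=\sum_{j=1}^{M-n}a_{n,j}x_{n+j}+R_{n,M}(u),\quad 0\le n\le M,
\]
and they are equal. Taking $n=0$ shows that the coefficients sum to $1$, and their bound comes from~\eqref{eq:R}. Since $N(m,m+1)\ge1$, a descending induction on $n$ in~\eqref{eq:N} gives $N(n,m)\le N(n,m+1)$. Using~\eqref{eq:R} again, we get $N(0,M)u_M\le1\le(M+1)N(0,M)v_M$.
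\end{proof}

\begin{proposition}
\label{pro:simplex}
Let $\A$ be a Parry list.
\begin{enumerate}
\item The set $K$ is a metrizable Choquet simplex. The greatest lower bound of two solutions $u,v$ is $u\wedge v=\lim_{s\to\infty}T^s\min(u,v)$.
\item For every linear form $\phi$ involving finitely many coordinates,
\[
    \max_{u\in K}\phi(u)=\limsup_{m\to\infty}\phi(\kappa^{(m)}).
\]
\item The set $K$ is a point if and only if
\begin{equation}
\label{eq:unique}
    \lim_{m\to\infty}\frac{N(n,m)}{N(n+1,m)}\quad\text{exists for all }n\in\N.
\end{equation}
In this case, these limits are the terms $\beta_n$ of the base realizing $\A$.
\end{enumerate}
\end{proposition}

\begin{proof}
The cone generated by $K$ is the set of all solutions, and its order is the pointwise order. The pointwise minimum of two solutions $u,v$ is a supersolution, so $T^s\min(u,v)$ is non-increasing in $s$. Its limit is a solution by dominated convergence. Any solution $w\le\min(u,v)$ satisfies $w=T^sw\le T^s\min(u,v)$ for all $s$. This proves (1).

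In (2), the inequality $\ge$ holds because $\Sigma$ is compact and the accumulation points of $(\kappa^{(m)})$ lie in $K$. Conversely, for $u\in K$ and large $M$, Lemma~\ref{lem:exit} expresses $\phi(u)$ as an average of the numbers $\phi(\kappa^{(m)})$. The weight of each fixed $m$ tends to $0$ as $M\to\infty$, which gives the inequality $\le$.

Applying (2) to the coordinates and to their opposites, we see that $K$ is a point if and only if $(\kappa^{(m)})$ converges. Since $\kappa^{(m)}_0=1$ and all accumulation points are positive sequences, this is equivalent to the convergence of all the ratios $\kappa^{(m)}_n/\kappa^{(m)}_{n+1}$. This gives (3).
\end{proof}

\section{The growth of a base bounds the dimension of its simplex}
\label{sec:bound}

To each $u\in K$ we attach the Markov chain $(X_s)_{s\in\N}$ that starts at $X_0=0$ and moves from $n$ to $n+j$ with probability $a_{n,j}u_{n+j}/u_n$. Its paths are strictly increasing. We call its states \emph{sites}. For every non-negative sequence $w$, we have
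\begin{equation}
\label{eq:expectation}
    \mathbb E\big[w_{X_s}/u_{X_s}\big]=(T^sw)_0.
\end{equation}

\begin{lemma}
\label{lem:chain}
The chain has the following properties.
\begin{enumerate}
\item For $0\le y\le z$, it avoids $(y,z]$ with probability at most $u_z\sum_{n=0}^y1/u_n$.
\item For $n\le e$, if it is at the site $n$, then its next sites are $n+1,n+2,\ldots,e+1$ with probability at least $u_e/(2u_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A path avoiding $(y,z]$ moves in one step from some $n\le y$ to a site greater than $z$. For a given $n$, this has probability at most $R_{n,z}(u)/u_n\le u_z/u_n$, which proves (1). The probability in (2) is
\[
    \prod_{m=n}^e\frac{a_{m,1}u_{m+1}}{u_m}\ge\frac{a_{e,1}u_{e+1}}{u_n},
\]
and $u_e\le(a_{e,1}+1)u_{e+1}\le2a_{e,1}u_{e+1}$ by Lemma~\ref{lem:tail}.
\end{proof}

The idea of the next proof is that $k$ extreme points give $k$ families of paths that eventually use disjoint sets of sites. By (2), each family must occupy long intervals, or it would walk out of them. Each family then has to jump over the intervals of the others, and (1) limits the size of such jumps.

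\begin{proposition}
\label{pro:bound}
Let $k\ge2$ and let $\A$ be a Parry list such that $K(\A)$ has at least $k$ extreme points. Then every base realizing $\A$ satisfies
\[
    \sum_{n\ge2}\left(\frac{\log(\beta_0\cdots\beta_{n-1})}{n\log n}\right)^{1+1/k}<+\infty.
\]
\end{proposition}

\begin{proof}
Let $u^{(1)},\ldots,u^{(k)}$ be distinct extreme points. We work with the chain attached to their average $u$.

\smallskip
\emph{Step 1: colors.} Put $h_i(n)=u^{(i)}_n/(ku_n)$, so that $h_1+\cdots+h_k=1$. Each process $h_i(X_s)$ is a bounded martingale with mean $1/k$. Let $H_i$ be its almost sure limit. A solution lying below an extreme point of $K$ is a multiple of it, so $u^{(i)}\wedge u^{(j)}=0$ for $i\ne j$. By~\eqref{eq:expectation} and Proposition~\ref{pro:simplex}(1), it follows that $\min(H_i,H_j)=0$ almost surely. Thus one of the $H_i$ equals $1$ and the others vanish, and $\Prob(H_i=1)=1/k$.

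Say that a site $n$ has \emph{color $i$} if $h_i(n)\ge3/4$. A site has at most one color. By the above, we can fix $n_0\ge4k$ such that for every $i$, the event
\[
    E_i=\{\text{all visited sites greater than $n_0$ have color $i$}\}
\]
has probability at least $3/(4k)$.

\smallskip
\emph{Step 2: windows.} For $t\ge0$, let $n_{t+1}$ be the least $n>n_t$ such that $u_n\le u_{n_t}/(n_t+1)^2$, and call $J_t=(n_t,n_{t+1}]$ a \emph{window}. By Lemma~\ref{lem:chain}(1),
\begin{equation}
\label{eq:window}
    \Prob(\text{the chain avoids }J_t)\le\frac1{n_t+1}<\frac1{4k}.
\end{equation}
In particular, every window contains sites of all $k$ colors.

Let $n\in J_t$. As $k\ge2$, there is a color $i$ that $n$ does not have, and the chain avoids $n$ on the event $E_i$. Lemma~\ref{lem:chain}(1) then gives $3/(4k)\le nu_n/u_{n-1}$. Also $u_{n_t}/u_{n-1}\le(n_t+1)^2\le n^2$ by the definition of $n_{t+1}$. So $u_{n_t}/u_n\le2kn^3$. Multiplying such bounds over $J_0,\ldots,J_t$, we obtain
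\begin{equation}
\label{eq:growth}
    \log(1/u_n)\le\log(1/u_{n_0})+(t+1)\log(2kn^3)\quad\text{for all }n\in J_t.
\end{equation}

For $t\ge1$, put
\[
    L_t=n_{t+2}-n_{t-1}\quad\text{and}\quad\varepsilon_t=(4kL_t)^{-1/k}.
\]
If $n_t<y\le n_{t+2}$, then
\begin{equation}
\label{eq:memory}
    \sum_{n=0}^y\frac{u_y}{u_n}\le(n_{t-1}+1)\frac{u_{n_t}}{u_{n_{t-1}}}+(y-n_{t-1})\le1+L_t\le2L_t.
\end{equation}

\smallskip
\emph{Step 3: shallow sites are visited.} For a site $n$ of color $i$, let $e(n)$ be the greatest $e\ge n$ such that $h_i>1/2$ on $[n,e]$. It is smaller than every site of another color lying after $n$, and so it is finite. Fix $t\ge1$. Call a colored site $n$ \emph{deep} if $u_{e(n)}\le\varepsilon_tu_n$, and \emph{shallow} otherwise. We claim that
\begin{equation}
\label{eq:shallow}
    \Prob\big(\text{the chain visits a shallow site in }(n_t,n_{t+3}]\big)\ge\frac1{4k}.
\end{equation}

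Suppose not. Let $E'_i$ be the event that all visited sites in $(n_t,n_{t+3}]$ are deep and have color $i$. Then $\Prob(E_i')>1/(2k)$ for every $i$. By~\eqref{eq:window}, each of $J_t$, $J_{t+1}$ and $J_{t+2}$ contains deep sites of all colors.

Take a deep site $x\in J_t$. Since $J_{t+1}$ contains a site of another color, $e(x)<n_{t+2}$. Let $y$ be the last deep site in $[x,e(x)]$. It has the color of $x$, and $e(y)=e(x)$. For each $i$, let $z_i$ be the first deep site of color $i$ that is greater than $y$. Then $e(y)<z_i\le n_{t+3}$. Renumber the colors so that $z_1<\cdots<z_k$, and put $z_0=y$. For $0\le i<k$ we have $e(z_i)<z_{i+1}$, whence
\[
    u_{z_{i+1}}\le u_{z_{i+1}-1}\le u_{e(z_i)}\le\varepsilon_tu_{z_i}.
\]
It follows that $u_{z_k-1}\le\varepsilon_t^ku_y$. On the event $E'_k$, the chain avoids $(y,z_k-1]$. Lemma~\ref{lem:chain}(1) and~\eqref{eq:memory} now give
\[
    \frac1{2k}<\Prob(E'_k)\le2L_t\varepsilon_t^k=\frac1{2k}.
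\]
This contradiction proves~\eqref{eq:shallow}.

\smallskip
\emph{Step 4: crossings.} Let $F_t$ be the event that there are a color $i$ and times $s<s'$ with
\[
    X_s,X_{s'}\in(n_t,n_{t+4}],\qquad h_i(X_s)\ge\tfrac34,\qquad h_i(X_{s'})\le\tfrac12.
\]
If $n$ is a shallow site in $(n_t,n_{t+3}]$, then $e(n)+1\le n_{t+4}$, because $J_{t+3}$ contains all colors. By Lemma~\ref{lem:chain}(2), the chain goes on from $n$ to $e(n)+1$ with probability at least $\varepsilon_t/2$, and in that case $F_t$ occurs. The Markov property at the first visit to such a site, together with~\eqref{eq:shallow}, yields $\Prob(F_t)\ge\varepsilon_t/(8k)$.

When $t$ runs through a residue class modulo $4$, the intervals $(n_t,n_{t+4}]$ are disjoint. So the number of events $F_t$ that occur is at most four times the total number of downcrossings from $3/4$ to $1/2$ made by the $k$ martingales $h_i(X_s)$. This number has finite expectation by Doob's crossing inequality. Therefore $\sum_t\varepsilon_t$ converges, that is,
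\begin{equation}
\label{eq:sumL}
    \sum_{t\ge1}L_t^{-1/k}<+\infty.
\end{equation}

\smallskip
\emph{Step 5: conclusion.} The intervals $(n_{t-1},n_{t+2}]$ with $t=1,4,7,\ldots$ partition the integers greater than $n_0$. Put $\xi_m=1/L_t$ when $m$ lies in the interval of index $t$, and $\xi_m=0$ for $m\le n_0$. By~\eqref{eq:sumL}, the series $\sum_m\xi_m^{1+1/k}$ converges. If $n\in J_t$, then $(n_0,n]$ contains at least $\lfloor t/3\rfloor$ of these intervals, so $t+1\le3+3(\xi_1+\cdots+\xi_n)$.

Let $v\in K$ be the scale of any base realizing $\A$. By Lemma~\ref{lem:exit}, we have $\log(1/v_n)\le\log(1/u_n)+\log(n+1)$. With~\eqref{eq:growth}, this gives
\[
    \frac{\log(1/v_n)}{n\log n}=O\left(\frac1n+\frac{\xi_1+\cdots+\xi_n}{n}\right).
\]
By Hardy's inequality~\cite[Theorem 326]{HLP}, the Ces\`aro means of a sequence in $\ell^q$ belong to $\ell^q$ when $q>1$. Taking $q=1+1/k$ completes the proof.
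\end{proof}

\section{Construction of lists with a given simplex and a given growth}
\label{sec:construction}

Words with digit sum $2$ will suffice. Given a map $f\colon I\to I$ with $f(n)>n$ for all $n$, let $\A_f$ be the list defined by
\[
    \mathbf a_n=
    \begin{cases}
        20^\omega, & \text{if }f(n)=n+1;\\
        10^{f(n)-n-2}10^\omega, & \text{otherwise}.
    \end{cases}
\]
All proper suffixes of these words are at most $10^\omega$, so $\A_f$ is a Parry list. Its equations are
\begin{equation}
\label{eq:f}
    u_n=u_{n+1}+u_{f(n)}.
\end{equation}

We first show that these equations can simulate products of matrices. Call a matrix $A$ over $\N$ a \emph{staircase matrix} if, once the row $(1,0,\ldots,0)$ is appended at the bottom, its columns are non-increasing and its consecutive rows are distinct. We write $|A|$ for the sum of the entries of its first row.

\begin{lemma}
\label{lem:encode}
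For $\ell\in\N$, let $A_\ell$ be a staircase matrix of size $k_\ell\times k_{\ell+1}$, where $k_0=1$. Suppose that
\[
    A_\ell=\lambda_\ell D_\ell P_\ell D_{\ell+1}^{-1},
\]
where $\lambda_\ell>0$, the matrix $D_\ell$ is diagonal with positive diagonal entries, and $P_\ell$ is stochastic. Put $p_\ell=\sum_{s<\ell}(|A_s|-1)$. Then there is a map $f$ such that $K(\A_f)\cong\varprojlim P_\ell$ and
\[
    1/u_{p_\ell}\ge\prod_{s<\ell}(A_s)_{1,1}\quad\text{for all }u\in K(\A_f)\text{ and }\ell\in\N.
\]
\end{lemma}

\begin{proof}
Since $A_\ell$ is a staircase matrix, we can go from its first row to $(1,0,\ldots,0)$ by lowering one entry by $1$ at a time, while passing through all its rows in order. This takes $|A_\ell|-1$ steps. Denote the successive row vectors by $V_{\ell,n}$, for $p_\ell\le n\le p_{\ell+1}$. Let $p_{\ell,i}$ be the index $n$ at which the $i$-th row of $A_\ell$ appears, so that $p_{\ell,1}=p_\ell$. For $p_\ell\le n<p_{\ell+1}$, put $f(n)=p_{\ell+1,j}$, where $j$ is the position of the entry lowered between $V_{\ell,n}$ and $V_{\ell,n+1}$.

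Let $u$ be a solution of~\eqref{eq:f}, and let $x_\ell$ be the column vector with entries $u_{p_{\ell,i}}$. A descending induction on $n$ shows that
\begin{equation}
\label{eq:rows}
    u_n=V_{\ell,n}x_{\ell+1}\quad\text{for }p_\ell\le n\le p_{\ell+1}.
\end{equation}
In particular $x_\ell=A_\ell x_{\ell+1}$. Hence $u_{p_\ell}\ge(A_\ell)_{1,1}u_{p_{\ell+1}}$, which gives the stated bound. Conversely, if non-negative vectors satisfy $x_\ell=A_\ell x_{\ell+1}$ for all $\ell$, then the formulas~\eqref{eq:rows} agree at the endpoints and define a solution with $u_{p_{\ell,i}}=(x_\ell)_i$.

Finally, view $D_0$ as a scalar and put $y_\ell=\lambda_0\cdots\lambda_{\ell-1}D_0D_\ell^{-1}x_\ell$. The conditions $x_0=1$ and $x_\ell=A_\ell x_{\ell+1}$ become $y_0=1$ and $y_\ell=P_\ell y_{\ell+1}$, and they force every $y_\ell$ to be a probability vector. So $u\mapsto(y_\ell)_{\ell\in\N}$ is an affine homeomorphism from $K(\A_f)$ onto $\varprojlim P_\ell$.
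\end{proof}

For a non-decreasing function $\psi\colon\N\to[0,+\infty)$ and an integer $k\ge2$, consider the condition
\begin{equation}
\label{eq:series}
    \sum_{n\ge2}\left(\frac{\psi(n)}{n\log n}\right)^{1+1/k}<+\infty.
\end{equation}
By grouping the terms with $2^{j+1}\le n<2^{j+2}$, we see that it implies
\begin{equation}
\label{eq:dyadic}
    \sum_{j\ge1}2^{-j/k}\left(\frac{\psi(2^{j+1})}{j}\right)^{1+1/k}<+\infty,
    \quad\text{and hence}\quad
    \psi(n)=O\big(n^{1/(k+1)}\log n\big).
\end{equation}

\begin{proposition}
\label{pro:finite}
Let $k\ge2$ and suppose that~\eqref{eq:series} holds. Then there is a map $f$ such that $K(\A_f)$ has exactly $k$ extreme points and every $u\in K(\A_f)$ satisfies $\log(1/u_n)\ge\psi(n)$ for all large $n$.
\end{proposition}

\begin{proof}
Let $2\le r_1\le r_2\le\cdots$ be powers of $2$, to be chosen below, such that $\sigma=\sum_\ell1/r_\ell$ is finite. Put $A_0=(r_1,r_1^2,\ldots,r_1^k)$, and for $\ell\ge1$ define a $k\times k$ matrix by
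\[
    (A_\ell)_{i,j}=
    \begin{cases}
        (r_{\ell+1}/r_\ell)^j\,r_\ell^k, & \text{if }i\le j;\\
        (r_{\ell+1}/r_\ell)^j, & \text{if }i>j.
    \end{cases}
\]
These are staircase matrices. Let $D_0=1$ and $D_\ell=\diag(r_\ell^{-1},\ldots,r_\ell^{-k})$ for $\ell\ge1$. Then $P_0=A_0D_1=(1,\ldots,1)$ is stochastic. For $\ell\ge1$, the $(i,j)$ entry of $D_\ell^{-1}A_\ell D_{\ell+1}$ is $r_\ell^{k+i-j}$ if $i\le j$, and $r_\ell^{i-j}$ if $i>j$. Each column is thus a permutation of $r_\ell,\ldots,r_\ell^k$, with $r_\ell^k$ on the diagonal. Dividing by $\lambda_\ell=r_\ell+\cdots+r_\ell^k$, we get a stochastic matrix $P_\ell$ whose distance to the identity is $2(1-r_\ell^k/\lambda_\ell)\le2/r_\ell$.

By Lemmas~\ref{lem:encode} and~\ref{lem:perturb}, we obtain a map $f$ such that $K(\A_f)$ is a simplex with $k$ vertices. The entries of $A_\ell$ are at most $r_{\ell+1}^k$, and $(A_\ell)_{1,1}\ge r_{\ell+1}$. So for $\ell\ge1$ and $u\in K(\A_f)$,
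\begin{equation}
\label{eq:levels}
    p_\ell\le k\ell r_\ell^k
    \quad\text{and}\quad
    1/u_{p_\ell}\ge r_1\cdots r_\ell\ge(\ell/\sigma)^\ell,
\end{equation}
where the last step is the inequality between the geometric and harmonic means.

It remains to choose the $r_\ell$. For $j\ge1$, put
\[
    b_j=\left\lceil\frac{4k+4}{\log2}\cdot\frac{\psi(2^{j+1})}{j}+2^{j/(2k+2)}\right\rceil.
\]
By~\eqref{eq:dyadic}, the series $\sum_j2^{-j/k}b_j^{1+1/k}$ converges. In particular, $2^j/b_j\to+\infty$. So for all $j$ at least some $j_0$, there is a greatest power of two $\rho_j\ge2$ such that $kb_j\rho_j^k\le2^j$. By maximality, $1/\rho_j\le2(kb_j2^{-j})^{1/k}$. Define
\[
    r_\ell=\min\{\rho_j: j\ge j_0,\ b_j\ge\ell\}.
\]
This makes sense since $b_j\to+\infty$. The sequence $(r_\ell)$ is non-decreasing, and
\[
    \sum_{\ell\ge1}\frac1{r_\ell}\le\sum_{j\ge j_0}\frac{b_j}{\rho_j}\le2k^{1/k}\sum_{j\ge j_0}2^{-j/k}b_j^{1+1/k}<+\infty.
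\]

Let $2^j\le n<2^{j+1}$ with $j$ large, and take $\ell=b_j$. Then $r_\ell\le\rho_j$, so $p_\ell\le2^j\le n$ by~\eqref{eq:levels}. As $u$ is decreasing, \eqref{eq:levels} also gives
\[
    \log(1/u_n)\ge b_j\log(b_j/\sigma)\ge\frac{b_j\log b_j}{2}\ge b_j\,\frac{j\log2}{4k+4}\ge\psi(2^{j+1})\ge\psi(n).\qedhere
\]
\end{proof}

\begin{proposition}
\label{pro:infinite}
Let $\Delta$ be a metrizable Choquet simplex and suppose that~\eqref{eq:series} holds for all $k\ge2$. Then there is a map $f$ such that $K(\A_f)\cong\Delta$ and every $u\in K(\A_f)$ satisfies $\log(1/u_n)\ge\psi(n)$ for all large $n$.
\end{proposition}

\begin{proof}
By~\eqref{eq:dyadic}, we have $\psi(n)=o(n^\varepsilon)$ for every $\varepsilon>0$. So there is a non-decreasing unbounded sequence of integers $\mu_\ell$ with $1\le\mu_\ell\le\ell+1$ and
\[
    \psi\big((\ell+3)^{8\mu_\ell}\big)\le\ell\quad\text{for all large }\ell.
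\]
By Theorem~\ref{thm:LL}, write $\Delta\cong\varprojlim Q_\ell$ with $Q_\ell$ of size $k_\ell\times k_{\ell+1}$. Placing a row of ones at the start of the sequence, or inserting identity matrices, does not change the inverse limit up to affine homeomorphism. So we may assume that $\max(k_\ell,k_{\ell+1})\le\mu_\ell$ for all $\ell$. In particular, $k_0=1$.

Put $q_\ell=(\ell+2)^3$. The integers $1+\lfloor(q_\ell-k_\ell)(Q_\ell)_{i,j}\rfloor$ form a matrix whose column sums are at most $q_\ell$. By increasing its first row, we obtain a matrix $G_\ell$ of positive integers with all column sums equal to $q_\ell$. The stochastic matrices $P_\ell=G_\ell/q_\ell$ and $Q_\ell$ both dominate $(1-k_\ell/q_\ell)Q_\ell$ entrywise. Hence
\[
    \|P_\ell-Q_\ell\|\le\frac{2k_\ell}{q_\ell}\le\frac{2}{(\ell+2)^2},
\]
and $\varprojlim P_\ell\cong\Delta$ by Lemma~\ref{lem:perturb}.

Let $D_\ell=\diag(q_\ell^{-1},\ldots,q_\ell^{-k_\ell})$ and $A_\ell=q_\ell^{k_\ell+1}D_\ell P_\ell D_{\ell+1}^{-1}$, that is,
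\[
    (A_\ell)_{i,j}=q_\ell^{k_\ell-i}\,(G_\ell)_{i,j}\,q_{\ell+1}^j.
\]
These entries are integers at least $27$. The columns are strictly decreasing, because $q_\ell(G_\ell)_{i,j}\ge q_\ell>(G_\ell)_{i+1,j}$ for $i<k_\ell$. So $A_\ell$ is a staircase matrix, and Lemma~\ref{lem:encode} provides $f$ with $K(\A_f)\cong\Delta$.

We have $|A_\ell|\le(\ell+1)(\ell+3)^{6\mu_\ell}$, whence $p_{\ell+1}\le(\ell+3)^{8\mu_\ell}$. If $p_\ell\le n<p_{\ell+1}$ with $\ell$ large, then every $u\in K(\A_f)$ satisfies $\log(1/u_n)\ge\ell\log27\ge\psi(p_{\ell+1})\ge\psi(n)$.
\end{proof}

We can now state our main result.

\begin{theorem}
\label{thm:main}
\leavevmode
\begin{enumerate}
\item A list $\A=(\mathbf a_n)_{n\in\N}$ is realized by a one-way Cantor real base if and only if it is a Parry list. In this case, the scales of the bases realizing $\A$ form a metrizable Choquet simplex $K(\A)$, and the base is unique if and only if~\eqref{eq:unique} holds.
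\item Let $\Delta$ be a metrizable Choquet simplex and let $\psi\colon\N\to[0,+\infty)$ be non-decreasing. The following assertions are equivalent.
\begin{enumerate}
\item There is a Parry list $\A$ with $K(\A)\cong\Delta$ such that some base realizing $\A$ satisfies $\log(\beta_0\cdots\beta_{n-1})\ge\psi(n)$ for all large $n$.
\item There is a Parry list $\A$ with $K(\A)\cong\Delta$ such that every base realizing $\A$ satisfies $\log(\beta_0\cdots\beta_{n-1})\ge\psi(n)$ for all large $n$.
\item For every integer $k\ge2$ such that $\Delta$ has at least $k$ extreme points,
\[
    \sum_{n\ge2}\left(\frac{\psi(n)}{n\log n}\right)^{1+1/k}<+\infty.
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
The necessity of the Parry condition was recalled in Section~\ref{sec:prelim}, and the rest of (1) is contained in Propositions~\ref{pro:existence} and~\ref{pro:simplex}. In (2), assertion (b) implies (a) by (1), and (a) implies (c) by Proposition~\ref{pro:bound}. Assume (c). If $\Delta$ is a point, take $\mathbf a_n=m_n0^\omega$ with integers $m_n\ge\max(2,\exp\psi(n+1))$. The only base realizing this list is $(m_n)_{n\in\N}$. Otherwise, (b) follows from Proposition~\ref{pro:finite} if $\Delta$ has finitely many extreme points, and from Proposition~\ref{pro:infinite} if it has infinitely many.
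\end{proof}

The choices $\psi=0$ and $\psi(n)=n^\alpha$ give two corollaries. For the second one, note that~\eqref{eq:series} then holds exactly when $\alpha\le1/(k+1)$.

\begin{corollary}
Every metrizable Choquet simplex is affinely homeomorphic to the set of scales of all one-way Cantor real bases with some fixed list of greedy expansions of $1$. By Proposition~\ref{pro:infinite}, all these expansions can be taken with digit sum $2$.
\end{corollary}

\begin{corollary}
Let $\alpha>0$. If a list is realized by a base with $\beta_0\cdots\beta_{n-1}\ge\exp(n^\alpha)$ for all large $n$, then its simplex has at most $\max(1,\lfloor1/\alpha\rfloor-1)$ extreme points. This bound is attained for every $\alpha$.
\end{corollary}

\begin{example}
\label{ex:harmonic}
The base $\beta_n=\frac{n+2}{n+1}$ has scale $u_n=\frac1{n+1}$. Since $\frac1m=\frac1{m+1}+\frac1{m(m+1)}$, it realizes $\A_f$ for $f(n)=(n+1)(n+2)-1$. Let us show that $K(\A_f)$ has infinite dimension.

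We index sequences by $m=n+1$, so that $(Tw)_m=w_{m+1}+w_{m(m+1)}$. Let $g\colon\R\to[1,2]$ be Lipschitz with period $1$. For $m\ge2$, put
\[
    g_m=g(\log_2\log m),\qquad w_m=\frac{g_m}{m},\qquad z_m=\frac1{m\log m}.
\]
As $g_{m^2}=g_m$, both $g_{m+1}-g_m$ and $g_{m(m+1)}-g_m$ are $O(1/(m\log m))$. Therefore
\[
    (Tw-w)_m=O\left(\frac1{m^2\log m}\right),
    \quad\text{while}\quad
    (z-Tz)_m\ge\frac1{2m(m+1)\log m}.
\]
So $|Tw-w|\le c(z-Tz)$ for some constant $c$. By telescoping, the series $v=w+\sum_{s\ge0}T^s(Tw-w)$ converges absolutely at each $m\ge2$, with $Tv=v$ and $|v-w|\le cz$. Thus $mv_m-g_m\to0$. The numbers $v_m$ are positive for large $m$, hence for all $m\ge2$ because $v=Tv$. With $v_1=2v_2$, we obtain a solution. Since the sequence $(\log_2\log m)$ is dense modulo $1$, linearly independent functions $g$ give linearly independent solutions.
\end{example}

\section{Existence and uniqueness of two-way bases}
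\label{sec:twoway}

Let $\A=(\mathbf a_n)_{n\in\Z}$ be a Parry list and let $\A^+=(\mathbf a_n)_{n\in\N}$. The integers $N(n,m)$ are now defined by~\eqref{eq:N} for all indices in $\Z$. Every $u\in K(\A^+)$ extends uniquely to a solution indexed by $\Z$. Indeed, the equations determine $u_{-1},u_{-2},\ldots$ in turn, and the series involved converge uniformly on $K(\A^+)$ by Lemma~\ref{lem:tail}. So each $u_{-n}$ is a continuous affine function on $K(\A^+)$. The extended sequence is strictly decreasing, as in~\eqref{eq:decay}. By Proposition~\ref{pro:linear}, the two-way Cantor real bases realizing $\A$ are in bijection with
\[
    K_\infty(\A)=\Big\{u\in K(\A^+):\lim_{n\to+\infty}u_{-n}=+\infty\Big\}.
\]
This set can be empty.

\begin{example}
Let $f(n)=n+1$ for $n\ge0$ and $f(-n)=n$ for $n\ge1$. The only solution of~\eqref{eq:f} with $u_0=1$ is given by $u_n=2^{-n}$ and $u_{-n}=2-2^{-n}$ for $n\ge0$. So no two-way Cantor real base realizes the Parry list $\A_f$.
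\end{example}

To find all possible sets $K_\infty(\A)$, we need an approximation lemma.

\begin{lemma}
\label{lem:approx}
Every non-negative continuous affine function $\phi$ on $K(\A^+)$ is a uniform limit of functions of the form $u\mapsto u_{m_1}+\cdots+u_{m_r}$, where $r\ge1$ and the indices $m_i\in\N$ need not be distinct.
\end{lemma}

\begin{proof}
A continuous affine function on a compact convex subset of a locally convex space is a uniform limit of functions that are the sum of a continuous linear form and a constant~\cite[Section 4]{Phelps}. Here the constants are multiples of $u_0$. After adding a small constant, we may therefore assume that $\phi$ is a linear form in finitely many coordinates that is non-negative on $K(\A^+)$. Put
\[
    \nu_m=\max\big(0,\lfloor N(0,m)\phi(\kappa^{(m)})\rfloor\big)
    \quad\text{and}\quad
    \eta_m=\left|\frac{\nu_m}{N(0,m)}-\phi(\kappa^{(m)})\right|.
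\]
Proposition~\ref{pro:simplex}(2), applied to $-\phi$, gives $\liminf\phi(\kappa^{(m)})\ge0$. Also $1/N(0,m)=\kappa^{(m)}_m\le\theta_m$. Hence $\eta_m\to0$. For large $M$, Lemma~\ref{lem:exit} gives
\[
    \Big|\phi(u)-\sum_{m=0}^M\nu_mR_{m,M}(u)\Big|\le\sum_{m=0}^Mc_{m,M}(u)\,\eta_m,
\]
and the bounds on $c_{m,M}(u)$ in that lemma show that the right-hand side tends to $0$ uniformly in $u$. Each $R_{m,M}$ is a uniformly convergent series of coordinates with coefficients in $\N$, so it can be truncated. Adding one coordinate of large index ensures that the resulting sum is not empty.
\end{proof}

\begin{theorem}
\label{thm:twoway}
\leavevmode
\begin{enumerate}
\item A list $\A=(\mathbf a_n)_{n\in\Z}$ is realized by a two-way Cantor real base if and only if it is a Parry list and
\begin{equation}
\label{eq:twoway}
    \sup_{n\in\N}\ \limsup_{m\to+\infty}\frac{N(-n,m)}{N(0,m)}=+\infty.
\end{equation}
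In this case, $K_\infty(\A)$ is a dense convex subset of $K(\A^+)$, and the base is unique if and only if~\eqref{eq:unique} holds.
\item Let $\A^+$ be a Parry list indexed by $\N$ and let $Z\subseteq K(\A^+)$. There is a Parry list $\A$ indexed by $\Z$ that extends $\A^+$ and satisfies $K_\infty(\A)=Z$ if and only if
\[
    Z=\Big\{u\in K(\A^+):\sum_{s\ge1}\phi_s(u)=+\infty\Big\}
\]
for some non-negative continuous affine functions $\phi_s$ on $K(\A^+)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\A$ be a Parry list and let $n\in\N$. We apply Proposition~\ref{pro:simplex}(2) to the one-way list $(\mathbf a_m)_{m\ge-n}$ and to the opposite of the coordinate of index $0$. This shows that the minimum of $u_0/u_{-n}$ over all non-zero solutions, which is positive, equals $\liminf_mN(0,m)/N(-n,m)$. Equivalently,
\[
    \max_{u\in K(\A^+)}u_{-n}=\limsup_{m\to+\infty}\frac{N(-n,m)}{N(0,m)}.
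\]
So~\eqref{eq:twoway} is necessary. If it holds, choose for each $s\ge1$ some $u^{(s)}\in K(\A^+)$ with $\sup_nu^{(s)}_{-n}\ge4^s$. Then $u=\sum_s2^{-s}u^{(s)}$ belongs to $K(\A^+)$, and $\sup_nu_{-n}\ge2^s$ for every $s$. Thus $u\in K_\infty(\A)$.

If $u\in K_\infty(\A)$ and $v\in K(\A^+)$, then $\varepsilon u+(1-\varepsilon)v\in K_\infty(\A)$ for $0<\varepsilon\le1$. So a non-empty $K_\infty(\A)$ is convex and dense, and it is a point exactly when $K(\A^+)$ is. With Proposition~\ref{pro:simplex}(3), this proves (1).

The condition in (2) is necessary, as we can take $\phi_s(u)=u_{-s}-u_{-s+1}$. Conversely, given the $\phi_s$, Lemma~\ref{lem:approx} provides non-empty finite sums of coordinates $\chi_s$ with $|\chi_s-\phi_s|\le2^{-s}$ on $K(\A^+)$. List the terms of $\chi_1,\chi_2,\ldots$ one after the other as $u_{f(-1)},u_{f(-2)},\ldots$, and for $n<0$ let $\mathbf a_n$ be the word with digit sum $2$ that gives the equation~\eqref{eq:f}. Its proper suffixes are at most $10^\omega$, so the extended list $\A$ is a Parry list. We have $\lim_nu_{-n}=1+\sum_s\chi_s(u)$, whence $K_\infty(\A)=Z$.
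\end{proof}

The choice $\mathbf a_n=20^\omega$ for $n<0$ gives $K_\infty(\A)=K(\A^+)$. So all the simplices of Theorem~\ref{thm:main}(2) also occur, with the same growth, as sets of two-way bases. At the other extreme, we recover the existence theorem of~\cite{CKMP} and the uniqueness theorem of~\cite{SP}, with uniqueness now holding among all Cantor real bases.

\begin{corollary}
Let $\A=(\mathbf a_n)_{n\in I}$ be a Parry list, and suppose that there is an $L$ such that $a_{n,1}+\cdots+a_{n,L}\ge2$ for all $n\in I$. Then exactly one Cantor real base realizes $\A$. This applies to every Parry list of period $p$, and the base then has period $p$.
\end{corollary}

\begin{proof}
Every solution satisfies $u_n\ge2u_{n+L}$. So the series of Proposition~\ref{pro:bound} diverges for $k=2$. The simplex has a single extreme point, and is therefore a point $u$. If $I=\Z$, the same inequality gives $u_{-n}\to+\infty$. A periodic Parry list contains finitely many distinct words, all greater than $10^\omega$, so a suitable $L$ exists. In that case $(u_{n+p}/u_p)_{n\in I}$ is also a normalized solution. It must equal $u$, which means that $\beta_{n+p}=\beta_n$ for all $n$.
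\end{proof}

\section{Comments}

\begin{enumerate}
\item Slow growth permits non-uniqueness but does not force it. Lemma~\ref{lem:encode} with the $1\times1$ matrices $A_\ell=(2^{2^\ell})$ gives a list realized by a single base, and this base satisfies $\log(\beta_0\cdots\beta_{n-1})=O(\log n)$, like the base of Example~\ref{ex:harmonic}. So Proposition~\ref{pro:bound} has no converse for an individual base.

\item The proof of Proposition~\ref{pro:finite} makes no attempt to produce regular sequences $(\beta_n)$. Example~\ref{ex:harmonic} shows that a decreasing base need not be determined by its expansions of $1$. We do not know what replaces the series of Theorem~\ref{thm:main} when the base in assertion (a) is required to be monotone.
\end{enumerate}

\end{document}
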